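\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\definition}[1]{{\it #1}}
\newcommand{\PP}{\mathbb{P}^{2}}
\newcommand{\OO}{\mathcal{O}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\hcf}{hcf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title{Moduli spaces of sheaves over $\PP$ as compactifications of
matrices up to simultaneous conjugacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $v$ be a primitive class on $\PP$ whose moduli space of semistable
sheaves has positive dimension $s$. Schofield proved that the moduli
space for the class $hv$ is birational to the affine variety of
$s$-tuples of $h$ by $h$ matrices up to simultaneous conjugacy. We show
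that it contains the whole of this variety as an open subset if the
discriminant is at least $2$, if the slope is an integer, or if the
sheaves are one-dimensional. The embeddings for all $h$ come from one
fully faithful functor on modules over a free algebra. For $h=1$, these
moduli spaces compactify affine space. For all other classes of positive
rank we embed a Zariski neighbourhood of the zero tuple.
\end{abstract}

\section{Introduction}
\label{Intro}

Our aim is to replace the birational classification of moduli spaces of
sheaves over $\PP$ by a biregular statement. Let $v$ be a primitive class
of torsion free or one-dimensional sheaves whose moduli space $M(v)$ has
dimension $s>0$. Let $\Mat_{h,s}$ be the affine quotient of the space of
$s$-tuples of $h$ by $h$ matrices by simultaneous conjugacy. Schofield
\cite{P2} showed that $M(hv)$ and $\Mat_{h,s}$ are birational. We prove in
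theorem \ref{main} that there is an \emph{open immersion}
\[
\Mat_{h,s}\hookrightarrow M(hv)\qquad\text{for every }h\geq 1,
\]
provided that $v$ has discriminant at least $2$, integral slope, or rank
$0$. For a given rank and first Chern class this leaves out only finitely
many second Chern classes. All the immersions are induced by a single fully
faithful exact functor from finite dimensional modules over the free
algebra on $s$ generators to semistable sheaves. Thus every tuple of
matrices, however degenerate, gives a semistable sheaf, and the general
sheaf arises from exactly one conjugacy class of tuples.

Without any condition on the discriminant, theorem \ref{local} gives such a
functor near the zero tuples. It identifies a Zariski neighbourhood of the
vertex of the cone $\Mat_{h,s}$ with an open subset of $M(hv)$. We do not
know whether the whole cone embeds in all the cases of small discriminant.

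Much of the related work concerns function fields. Rationality results on
other rational surfaces may be found in \cite{Yoshioka} and \cite{CM}, and
Belmans \cite{Belmans} has recently proved that $\Mat_{5,s}$ is rational.
Open affine cells are known in special cases through torus actions, notably
for Hilbert schemes of points \cite{ES} and for certain quiver moduli
\cite{KW}, \cite{BF}. The idea of looking for the entire module category of
a free algebra comes from a question about quivers in the introduction to
\cite{qmod}.

We construct explicit normal forms. Projection from a point reduces the
problem to one about subsheaves $K$ of a trivial bundle on a line, by the
description of sheaves on a ruled surface as extensions used in
\cite{Brosius} and \cite{Walter}. The difficulty is to keep every member of
the normal form semistable. For this we first normalise a jet of $K$ at one
point, since every destabilising subsheaf leaves a trace on the jet. The
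jets are handled by a Euclidean algorithm modelled on that of Bodnarchuk and
Drozd for bundles on a cuspidal cubic \cite{BD}.

Section \ref{term} fixes the language. Section \ref{charts} gives the general
properties of our normal forms and constructs them for some quivers with two
vertices. Section \ref{jets} treats jets and bundles over a line, and in
section \ref{result} we pass to the plane.

\section{Terminology}
\label{term}

We work over $k=\mathbb{C}$. Semistability of sheaves is in the sense of
Gieseker and Simpson. The stack of semistable sheaves of class
$v\in K_{0}(\PP)$ is $\mathcal{M}(v)$ and its moduli space is $M(v)$. We
never consider zero-dimensional sheaves. A class of rank $r>0$ has
\definition{slope} $\mu=c_{1}/r$ and \definition{discriminant}
$\Delta=\mu^{2}/2-\mathrm{ch}_{2}/r$, and $\chi(v,v)=r^{2}(1-2\Delta)$. By
\cite{DLP}, $M(v)$ has positive dimension exactly when
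$\Delta\geq\delta(\mu)$, for a function with $1/2<\delta\leq 1$ on
$\mathbb{Q}$ and $\delta=1$ on $\mathbb{Z}$. It is then normal and irreducible
of dimension $1-\chi(v,v)$. The same is true for one-dimensional sheaves
\cite{LP}.

Let $A_{s}=k\langle x_{1},\dots,x_{s}\rangle$. A \definition{module} is a
finite dimensional left module unless we say otherwise. The $A_{s}$-module
structures on $k^{h}$ are the points of $M_{h}(k)^{s}$, and the points of
$\Mat_{h,s}=M_{h}(k)^{s}/\!\!/Gl_{h}$ are the classes of semisimple modules.

A \definition{matrix problem} is a pair $(\Lambda,Y)$, where $\Lambda$ is a
finite dimensional algebra and $Y$ is a finite dimensional
$\Lambda$-bimodule. Its \definition{parameter number} is
$s=1+\dim Y-\dim\Lambda$. An \definition{object} on a vector space $N$ is an
element $y\in Y\otimes\End(N)$. A \definition{morphism} from $y$ to an object
$y'$ on $N'$ is an element $\phi\in\Lambda\otimes\Hom(N,N')$ with
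$\phi y=y'\phi$. An element $\omega\in Y\otimes A_{s}$ gives an object
$\omega_{N}$ for every $A_{s}$-module $N$. We call $\omega$ a
\definition{chart} if $s$ is the parameter number and, for all modules $N$
and $N'$, the only morphisms $\omega_{N}\rightarrow\omega_{N'}$ are the
elements $1\otimes f$ with $f\in\Hom_{A_{s}}(N,N')$. Reversing words in
$A_{s}$ and dualising modules turns a chart for $(\Lambda,Y)$ into one for
$(\Lambda^{op},Y)$. We refer to this as \definition{duality}.

In practice, $\Lambda$ is the endomorphism algebra of some vector spaces or
bundles $P$, and $\omega$ is a collection of matrices over $A_{s}$ between
them. When a module $N$ is given we often write $P$ for $P\otimes N$ and $f$
for $1\otimes f$. A prime indicates evaluation on $N'$. A
\definition{generic} matrix is one whose entries are new free variables. In
our constructions each new variable lies in the algebra generated by the
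earlier variables and the entries of $\omega$. Hence a morphism
$1\otimes f$ for which $f$ commutes with the earlier variables is
automatically a homomorphism, and we shall not repeat this step.

A \definition{subobject} of $\omega_{N}$ is an idempotent $e$ of
$\Gamma=\Lambda\otimes\End(N)$ with $(1-e)\omega_{N}e=0$. It \definition{comes
from the submodule} $N_{1}$ if $e\Gamma=\Lambda\otimes\Hom(N,N_{1})$.
Concretely, a subobject is a projection onto a direct summand of
$P\otimes N$ preserved by $\omega_{N}$, and it comes from $N_{1}$ if that
summand is $P\otimes N_{1}$.

\section{Charts}
\label{charts}

We begin with two general facts. The first lets us take kernels and
cokernels without localising the free algebra.

\begin{lemma}
\label{split}
A matrix over $A=A_{s}$ which is injective on every module consists of the
first columns of an invertible matrix. A matrix which is surjective on every
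module consists of the first rows of an invertible matrix.
\end{lemma}
\begin{proof}
The statements are dual, so consider an injective matrix $\Psi$. Suppose that
$\Psi z=0$ for a nonzero column $z$ with entries in an infinite dimensional
module. Let $N$ be spanned by the images of these entries under words of
length at most $\deg\Psi$. Follow the action of each $x_{i}$ by a fixed
projection onto $N$. This makes $N$ a finite dimensional module in which
$\Psi z=0$, a contradiction.

So $\Psi$ is injective on all left modules. Apply this to the module presented
by the rows of $\Psi$. That module must be zero, so $\Psi$ has a left inverse.
The cokernel of $\Psi$ on columns is therefore projective, and projective
$A$-modules are free \cite{Cohn}.
\end{proof}

The second fact is that a chart carries its own stability condition. The
proof uses King's argument with semi-invariants \cite{King}.

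\begin{lemma}
\label{stab}
Let $\omega$ be a chart for $(\Lambda,Y)$ and let $N\neq0$ be a module. The
objects isomorphic to members of the chart form a dense open subset of
$Y\otimes\End(N)$. Let $e$ be a subobject of $\omega_{N}$.
\begin{enumerate}
\item[(a)] If $e$ is conjugate to an idempotent in $1\otimes\End(N)$, then $e$
comes from a submodule.
\item[(b)] Suppose that
$\Lambda=M_{d_{1}}(\Lambda_{1})\times M_{d_{2}}(\Lambda_{2})$ with $\Lambda_{i}$
local and $d_{i}>0$, and that the central idempotents satisfy
$e_{1}Ye_{2}=0$. If the components of $e$ have ranks $n_{1}$ and $n_{2}$, then
$n_{1}/d_{1}\leq n_{2}/d_{2}$. If equality holds, $e$ comes from a submodule.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h=\dim N$ and let $G$ be the unit group of $\Gamma$. By the definition of
a chart, conjugation gives an injective morphism
\[
G\times^{Gl_{h}}M_{h}(k)^{s}\rightarrow Y\otimes\End(N)
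\]
between smooth irreducible affine varieties of the same dimension. By
Zariski's main theorem it is an open immersion. Its image is affine, so it is
the set where some polynomial $\sigma$ is nonzero. As $G$ is connected,
$\sigma$ transforms by a character of $G$. For an idempotent $e$, write the
value of this character on $te+1-e$ as $t^{\theta(e)}$. Then $\theta$ is
invariant under conjugation and additive on orthogonal idempotents, and
$\theta(1)=0$.

Let $e$ be a subobject. As $t\rightarrow0$, the conjugate of $\omega_{N}$ by
$te+1-e$ tends to $y=e\omega_{N}e+(1-e)\omega_{N}(1-e)$. Hence
$\theta(e)\geq0$. If $\theta(e)=0$ then $\sigma(y)\neq0$, so there is an
isomorphism $\phi\colon\omega_{N'}\rightarrow y$. Now $e$ is a morphism from
$y$ to $\omega_{N}$, so $e\phi=1\otimes f$ for a homomorphism $f$. Thus $e$
comes from $f(N')$.

In (a), $\theta(e)$ is a multiple of $\theta(1)=0$. In (b),
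$\theta(e)=c(n_{2}/d_{2}-n_{1}/d_{1})$ for a constant $c$. We have $c>0$ because
$e_{2}$ is a subobject which does not come from a submodule.
\end{proof}

Now let $S\subset V$ be vector spaces with $\dim S=a$ and $\dim V/S=b$. Let
$\Lambda$ consist of the endomorphisms of $V$ preserving $S$, and put
\[
Y=\Hom(V,V/S)\oplus\Hom(S,V),\qquad Y_{0}=\End(V)/\Hom(V/S,S).
\]
We identify $Y_{0}$ with the pairs $(\alpha,\beta)\in Y$ that induce the same
map $S\rightarrow V/S$. The parameter numbers are $1+ab$ and $1$. The
problem $Y_{0}$ is the one solved in \cite{BD}.

\begin{lemma}
\label{euclid}
If $\hcf(a,b)=1$, then $Y$ and $Y_{0}$ have charts. In the chart for $Y_{0}$
the induced map $S\rightarrow V/S$ is a coordinate inclusion or a coordinate
projection.
\end{lemma}
\begin{proof}
If $ab=0$, both problems consist of one endomorphism of $k$, and $x_{1}$ is a
chart. Duality exchanges $a$ and $b$, so assume that $1\leq a\leq b$. By
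induction there is a chart $(\alpha_{0},\beta_{0})$ of the required kind for
$S\subset T$, where $\dim T=b$. Lift $\alpha_{0}$ to a matrix
$\tilde{\alpha}\colon T\rightarrow T$. Put $V=S\oplus T$, with subspace
$S\oplus0$, and define
\[
\alpha(u,\tau)=u+\tilde{\alpha}\tau,\qquad
\beta(u)=\begin{cases}
(xu,\ \beta_{0}u)&\text{for }Y,\\
((\beta_{0}-\tilde{\alpha})u,\ u)&\text{for }Y_{0},
\end{cases}
\]
where $x\colon S\rightarrow S$ is generic. The numbers of variables are
$1+a(b-a)+a^{2}$ and $1$, as required.

A morphism has the form $(u,\tau)\mapsto(\phi_{S}u+\psi\tau,\phi_{T}\tau)$.
Compatibility with $\alpha$ says that $\phi_{T}|_{S}=\phi_{S}$ and
$\psi=\phi_{T}\tilde{\alpha}-\tilde{\alpha}'\phi_{T}$. Since $\psi$ takes values
in $S$, the map $\phi_{T}$ is compatible with $\alpha_{0}$. The second
component of $\beta$ in the case of $Y$, and the first in the case of $Y_{0}$,
now give $\phi_{T}\beta_{0}=\beta_{0}'\phi_{S}$. So $\phi_{T}=f$ by induction,
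and then $\psi=0$.
\end{proof}

Represent the chart for $Y_{0}$ by a matrix $V\rightarrow V$ and add a generic
map $V/S\rightarrow S$. The result is a chart for $(\Lambda,\End(V))$ in
$1+ab$ variables. We call it the \definition{standard endomorphism} of
$S\subset V$.

Let $D$ and $V$ have dimensions $d,g>0$. Write $\mathbf{Q}(p,l;d,g)$ for the
problem of $p$ endomorphisms of $V$ and $l$ maps $D\rightarrow V$, with
$\Lambda=\End(D)\times\End(V)$. In a chart for this problem,
$D\rightarrow V^{l}$ is injective on every module, since a projection of $D$
onto its kernel is an endomorphism which vanishes on $V$.

\begin{lemma}
\label{quiver}
Let $\hcf(d,g)=1$. Then $\mathbf{Q}(p,l;d,g)$ has a chart if $p\geq1$ and
$d\leq lg$, and also if $p=0$ and $d^{2}+g^{2}<ldg$.
\end{lemma}
\begin{proof}
First let $p\geq1$. Write $d=jg+c$ with $0\leq c<g$. Put $V=S\oplus T$ and
$D=V^{j}\oplus S$, where $\dim S=c$. Take the first endomorphism to be the
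standard one of $S\subset V$, and the others generic. Let the first $j$ maps
$y_{1},\dots,y_{j}\colon D\rightarrow V$ be the projections. If $j<l$, put
\[
y_{j+1}(v_{1},\dots,v_{j},u)=u+\textstyle\sum_{i}\alpha_{i}v_{i}
\]
with $\alpha_{i}\colon V\rightarrow T$ generic, and take the remaining $y_{i}$
generic. If $j=l$, then $S=0$ and nothing more is needed. The number of
variables is
\[
1+c(g-c)+(p-1)g^{2}+jg(g-c)+(l-j-1)gd=1+(p-1)g^{2}+ldg-d^{2}.
\]
For a morphism, $y_{1},\dots,y_{j}$ show that
$\phi_{D}(v,u)=(\phi_{V}v,\phi_{S}u+\psi v)$, and $y_{j+1}$ shows that
$\phi_{V}|_{S}=\phi_{S}$. So $\phi_{V}$ preserves $S$ and hence equals $f$. The
$S$-component of the equation for $y_{j+1}$ then gives $\psi=0$.

Now let $p=0$, so that $l\geq3$. As in \cite{qmod}, we use reflections.
Duality exchanges $d$ and $g$. Taking the cokernel of $D\rightarrow V^{l}$ by
lemma \ref{split} and dualising turns a chart for $(d,g)$ into one for
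$(lg-d,g)$. These two involutions preserve the hypotheses, so we may assume
that $g\leq d\leq lg/2$. Then $1\leq j\leq l-2$. Use the same maps $y_{i}$,
except that $(\alpha_{j},y_{j+2}|_{S})$ is now the chart for $Y$ in lemma
\ref{euclid}. This replaces $g^{2}$ generic entries by $1+c(g-c)$ variables,
so the count above holds with $p=0$. For a morphism, $\phi_{V}$ again preserves
$S$. It is compatible with $\alpha_{j}$ modulo $S$ and with $y_{j+2}|_{S}$, so
$\phi_{V}=f$. Again $\psi=0$.
\end{proof}

\section{Jets and bundles over a line}
\label{jets}

Put $R_{q}=k[t]/(t^{q})$. Let $U$ and $W$ have dimensions $b,r>0$. We write
$\mathbf{J}_{q}(b,r)$ for the problem of a linear map
\[
w=\textstyle\sum_{i}w_{i}t^{i}\colon W\rightarrow U\otimes R_{q},\qquad
\Lambda=\End(W)\times\End_{R_{q}}(U\otimes R_{q}).
\]
It describes jets of curves in a Grassmannian. Its parameter number is
$1+qb(r-b)-r^{2}$. We shall always assume that
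\begin{equation}
\label{wild}
\hcf(b,r)=1\quad\text{and}\quad r^{2}<qb(r-b).
\end{equation}
This implies that $q\geq5$ and $b<r<qb$.

\begin{lemma}
\label{ops}
Let $w$ be a chart for $\mathbf{J}_{q}(b,r)$. On every module, $w_{0}$ is
surjective and $w$ is injective modulo $t^{q-1}$. Moreover, $w$ gives charts
for
\[
\text{(i) }\mathbf{J}_{q+1}(b,r),\qquad
\text{(ii) }\mathbf{J}_{q}(r-b,r),\qquad
\text{(iii) }\mathbf{J}_{q}(b,qb-r).
\]
\end{lemma}
\begin{proof}
Let $\lambda$ be a nonzero linear form on $U$. If $\lambda w_{0}=0$, then
$(0,t^{q-1}u\lambda)$ is an endomorphism for every $u\in U$, which is
impossible in a chart. So $w_{0}$ is surjective. If $w(z)=t^{q-1}u$, then
$(z\lambda w_{0},t^{q-1}u\lambda)$ is an endomorphism. It is of the form
$1\otimes f$ only if $z=0$.

For (i), choose a section of $w_{0}$ by lemma \ref{split}. Add a term
$w_{q}t^{q}$ which vanishes on this section and is generic on $\ker w_{0}$.
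This uses $b(r-b)$ variables. A morphism is $f$ on $W$ and $f+t^{q}\psi$ on
$U\otimes R_{q+1}$, with $fw_{q}+\psi w_{0}=w_{q}'f$. Restriction to the section
gives $\psi=0$.

For (ii), lemma \ref{split} applied to $w_{0}$ shows that the kernel of
$W\otimes R_{q}\rightarrow U\otimes R_{q}$ has as a basis the columns of a
matrix $\kappa=\sum\kappa_{i}t^{i}$ over the free algebra. We take the dual of
$\kappa$. For (iii), we take the annihilator of $w(W)$ in
$(U\otimes R_{q})^{*}\cong U^{*}\otimes R_{q}$, again using lemma \ref{split}.
Up to duality, neither operation changes the morphisms or the parameter
number.
\end{proof}

These operations reduce everything to the following case. The shape of the
matrix $X$ below is Brunovsk\'{y}'s normal form from control theory
\cite{Brunovsky}.

\begin{lemma}
\label{core}
Let $r=2b+c$, where $0\leq c\leq b/2$ and $\hcf(b,c)=1$. Then
$\mathbf{J}_{5}(b,r)$ has a chart with $W=U\oplus U\oplus S_{1}$ and
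\[
w(u_{0},u_{1},u_{2})=(1+t^{2}X+t^{3}Z)u_{0}+tu_{1}+(t^{2}+t^{3}B+t^{4}C)u_{2},
\]
where $S_{1}\subset U$ has dimension $c$ and $B\colon S_{1}\rightarrow U$ is
constant and injective modulo $S_{1}$.
\end{lemma}
\begin{proof}
A morphism between two objects of this shape is a map
$\phi+t\psi+t^{2}\phi_{2}+t^{3}\phi_{3}+t^{4}\phi_{4}$ carrying $w(W)$ into
$w'(W)$. Apply it to the three summands and compare coefficients. We find that
$\phi(S_{1})\subset S_{1}$, $\psi(U)\subset S_{1}$, $\phi_{2}=B\psi$ and
$\phi_{3}=C'\psi$. We also find a map $\rho\colon U\rightarrow S_{1}$ such that
$\phi_{4}=C'\rho-B\psi X-\psi Z$ and
\begin{align}
\psi+\phi B&=B\phi&&\text{on }S_{1},\label{e1}\\
B\psi+\psi B+\phi C&=C'\phi&&\text{on }S_{1},\label{e2}\\
B\psi+\phi X&=X'\phi+\rho,\label{e3}\\
C'\psi+\psi X+\phi Z&=Z'\phi+B\rho.\label{e4}
\end{align}
If $c=0$ then $b=1$ and $\psi=\rho=0$, so generic $X$ and $Z$ give a chart.
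Assume from now on that $c>0$. Put $G=C-X|_{S_{1}}$. Subtracting \eqref{e3}
from \eqref{e2} gives
\begin{equation}
\label{e5}
\psi B+\phi G=G'\phi-\rho\qquad\text{on }S_{1}.
\end{equation}

Write $b=jc+c_{0}$ with $0\leq c_{0}<c$, so that $j\geq2$. Let
$S=S^{0}\oplus T$, where $\dim S=c$ and $\dim T=c_{0}$. Let
$\alpha\colon S\rightarrow T$ and $\beta\colon S^{0}\rightarrow S$ be the chart
for $Y$ that lemma \ref{euclid} gives for $S^{0}\subset S$. Put
\[
U=S_{1}\oplus\dots\oplus S_{j}\oplus T,\qquad F_{i}=S_{1}\oplus\dots\oplus S_{i},
\]
where each $S_{i}$ is a copy of $S$. We define the matrices as follows.
\begin{itemize}
\item $B$ is the identity $S_{1}\rightarrow S_{2}$. The matrix $Z$ is generic,
and $Z_{21}$ denotes its block $S_{1}\rightarrow S_{2}$.
\item $X$ is the identity $S_{i}\rightarrow S_{i+2}$ for $i\leq j-2$, and is
$\alpha\colon S_{j-1}\rightarrow T$ on $S_{j-1}$. It maps $S_{j}$ generically to
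$T$, and $T$ generically to $S_{3}\oplus\dots\oplus S_{j}\oplus T$.
\item The $T$-component of $G\colon S_{1}\rightarrow U$ is the projection
$p\colon S\rightarrow T$. Call its other components $G_{1},\dots,G_{j}$. On
$S^{0}$, we take $G_{j}=\beta$ and the other $G_{i}$ generic. On
$T\subset S_{1}$, we take $G_{1}=-Z_{21}$ and the other $G_{i}$ zero.
\end{itemize}
The number of variables is
\[
1+c_{0}(c-c_{0})+b^{2}+c_{0}(b-c)+(j-1)c(c-c_{0})=1+b^{2}+c(b-c),
\]
which is the parameter number.

Consider a morphism. By \eqref{e1}, and by \eqref{e3} taken modulo $F_{2}$, the
map $\phi$ preserves every $F_{i}$ and induces the same map $\phi_{S}$ on every
$F_{i}/F_{i-1}$. The map $\phi_{T}$ induced on $U/F_{j}$ satisfies
$\phi_{T}\alpha=\alpha'\phi_{S}$. Equation \eqref{e5} modulo $S_{1}$ gives
$\phi_{T}p=p\phi_{S}$ and $\phi_{S}\beta=\beta'\phi_{S}$. By lemma \ref{euclid},
$\phi=f+n$, where $n(F_{i})\subset F_{i-1}$ and $n(U)\subset F_{j}$. Applying
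\eqref{e5} modulo $S_{1}$ to $T\subset S_{1}$ shows that $n$ restricts on the
last summand of $U$ to a map $\eta\colon T\rightarrow S_{1}$.

We next show that $n$ vanishes on $F_{j}$. Write $X|_{F_{j}}=J+X_{T}$, where $J$
is the shift $S_{i}\rightarrow S_{i+2}$ and $X_{T}$ takes values in $T$. Restrict
\eqref{e3} to $F_{j}$ and project along $T$. This gives
\begin{equation}
\label{e6}
nJ-Jn+B\psi=\rho-\eta X_{T}\qquad\text{on }F_{j},
\end{equation}
whose right side takes values in $S_{1}$. So $nJ\equiv Jn$ modulo $F_{2}$.
Since $\ker J=S_{j-1}\oplus S_{j}$, the map $n$ vanishes on $S_{j-1}$ and is
given on $S_{j}$ by some $\epsilon\colon S_{j}\rightarrow S_{j-1}$. By descending
induction, for $i\geq2$ the restriction of $n$ to $S_{i}$ is
$\epsilon\colon S_{i}\rightarrow S_{i-1}$ if $j-i$ is even, and is zero if $j-i$
is odd. Now take the $S_{2}$-component of \eqref{e6} on $S_{1}$. We obtain
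\[
(\psi|_{S_{1}},\,nB)=(0,\epsilon)\ \text{ for $j$ even},\qquad
(\psi|_{S_{1}},\,nB)=(-\epsilon,0)\ \text{ for $j$ odd}.
\]
But \eqref{e1} says that $\psi|_{S_{1}}+nB=0$. Hence $\epsilon=0$, so $n$
vanishes on $F_{j}$. By \eqref{e6}, so does $\psi$.

On $S_{1}$, the $S_{1}$-component of \eqref{e5} and the $S_{2}$-component of
\eqref{e4} now read
\[
fG_{1}+\eta p=G_{1}'f-\rho,\qquad fZ_{21}=Z_{21}'f+\rho.
\]
Adding them and restricting to $T\subset S_{1}$ gives $\eta=0$. Thus $\phi=f$.
As $X$ has no component in $F_{2}$, equation \eqref{e3} forces $\psi=\rho=0$.
So the morphism is $1\otimes f$.
\end{proof}

We shall call a pair $(m,\nu)$, with $m$ an integer and $0<\nu\leq1$,
\definition{admissible} if
\[
(m+2)\nu(1-\nu)>1,\quad\text{or}\quad m\geq2\text{ and }\nu\geq3/5,
\quad\text{or}\quad m\geq1\text{ and }\nu=1.
\]
The first condition implies that $m\geq3$.

\begin{lemma}
\label{regular}
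Let $0<b<r$ be coprime and let $(m,1-b/r)$ be admissible. For some $q$
satisfying \eqref{wild}, there is a chart $w$ for $\mathbf{J}_{q}(b,r)$ such
that, on every module, $\sum_{i<m}t^{i}w(W)$ maps onto $U\otimes R_{q-1}$.
\end{lemma}
\begin{proof}
Call $r/b$ the ratio of $\mathbf{J}_{q}(b,r)$. We first show that \eqref{wild}
implies the existence of a chart. Lemma \ref{core} and operation (iii) give
charts for $\mathbf{J}_{5}$ with all ratios in $[2,3]$. By (i) and (iii), we get
charts for $\mathbf{J}_{q}$ with ratios in $[q-3,q-2]$ for every $q\geq5$. By (i)
again we get all ratios in $[2,q-2]$. Finally, (ii) and (iii) act on $(b,r)$ as
involutions preserving \eqref{wild}, and one of them decreases $b+r$ unless
$2\leq r/b\leq q/2$.

Put $\nu=1-b/r$. If $(m+2)\nu(1-\nu)>1$, take $q=m+2$ and any chart. By lemma
\ref{ops}, the chart obtained from it by (ii) is injective modulo $t^{q-1}$.
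This means that the images of $\kappa_{0},\dots,\kappa_{m}$ span $W$. Hence every
element of $W\otimes R_{m+1}$ is congruent modulo the image of $\kappa$ to one of
degree less than $m$, which is the assertion.

Otherwise $m\geq2$ and $r/b\geq5/2$. Choose $q\geq5$ with
$q-r/b\in[3/2,5/2]$. We claim that $\mathbf{J}_{5}(b,qb-r)$ has a chart $w$ such
that, on every module,
\begin{equation}
\label{dagger}
z\in w(W),\quad z\equiv0\bmod t,\quad tz\in w(W)\quad\Longrightarrow\quad z=0.
\end{equation}
For a ratio in $[2,5/2]$, use lemma \ref{core}. Here $z=w(0,u_{1},u_{2})$, and
$tz\in w(W)$ forces $u_{1}\in S_{1}$ and $Bu_{1}=u_{2}\in S_{1}$. So $z=0$.

For a ratio in $[3/2,2]$, apply (ii) to one of the above charts $\bar{w}$ of
ratio in $[2,3]$. Each $\bar{w}$ is surjective modulo $t^{2}$, because the charts
of lemma \ref{core} are surjective modulo $t^{2}$ and injective modulo $t^{3}$.
A constant linear form that annihilates $\kappa$ modulo $t^{2}$ equals
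$(\lambda_{0}+t\lambda_{1})\bar{w}$ modulo $t^{2}$. Then
$\lambda_{0}\bar{w}_{1}+\lambda_{1}\bar{w}_{0}=0$, so the form is zero. Thus $w$
is injective modulo $t^{2}$. In \eqref{dagger} this gives first $tz=0$ and then
$z=0$, and the claim follows.

Operation (i) preserves \eqref{dagger}, so we may pass to order $q$ and then
apply (iii). The annihilator of \eqref{dagger} is the assertion of the lemma
for $m=2$, and it follows for all larger $m$.
\end{proof}

Now let $L$ be a projective line with affine coordinate $t$. We write $K|_{0}$
for the fibre of a bundle $K$ at $t=0$. Suppose that $K$ is a twist of
$\OO^{d}\oplus\OO(-1)^{a-d}$, and let $D\subset K|_{0}=k^{a}$ be the fibre of the
first summand. The endomorphisms of $K$ are the matrices $\phi+t\psi$, where
$\phi$ preserves $D$ and $\psi\in\Hom(k^{a}/D,D)$.

\begin{lemma}
\label{summand}
A subbundle $K_{1}$ of $K=\OO^{d}\oplus\OO(-1)^{a-d}$ satisfies
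$\chi(K_{1})\leq\dim(K_{1}|_{0}\cap D)$. If equality holds, $K_{1}$ is a direct
summand of $K$.
\end{lemma}
\begin{proof}
The inequality follows from $H^{0}(K_{1})\subset K_{1}|_{0}\cap D$. In the case of
equality these spaces coincide and $H^{1}(K_{1})=0$. So $K_{1}$ is a sum of copies
of $\OO$ and $\OO(-1)$, and both diagonal blocks of its inclusion in $K$ are
injective constant matrices. Hence the inclusion splits.
\end{proof}

Given $0<a\leq r$ and an integer $n$, put $m=\lfloor n/a\rfloor$ and
$d=(m+1)a-n$, so that $0<d\leq a$. The bundle
$K=\OO(-m)^{d}\oplus\OO(-m-1)^{a-d}$ has degree $-n$. Let $\dim W=r$, and let
$\mathbf{H}(a,r,n)$ be the problem of a map
$\iota\colon K\rightarrow W\otimes\OO_{L}$, with
$\Lambda=\End(K)\times\End(W)$. Thus $\iota=\sum\iota_{i}t^{i}$ has $d$ columns
of degree at most $m$ and $a-d$ columns of degree at most $m+1$. The parameter
number is $1+rn+ab-r^{2}$, where $b=r-a$.

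\begin{theorem}
\label{line}
Suppose that $\hcf(a,r,n)=1$ and that $(m,a/r)$ is admissible. Then
$\mathbf{H}(a,r,n)$ has a chart $\iota$ with the following properties on every
module $N$. The map $\iota_{0}$ is injective. For every subspace
$W_{1}\subset W\otimes N$, the subbundle $K_{1}=\iota^{-1}(W_{1}\otimes\OO_{L})$
satisfies
\begin{equation}
\label{lex}
(\rk K_{1},\ \chi(K_{1}))\leq\frac{\dim W_{1}}{r}\,(a,\ a-n)
\end{equation}
in the lexicographic order. Equality holds only if $W_{1}=W\otimes N_{1}$ for a
submodule $N_{1}$.
\end{theorem}
\begin{proof}
First assume that $a<r$. Write $(a,b,r)=g(a_{0},b_{0},r_{0})$ with
$g=\hcf(a,r)$. Let $w$ be the chart for $\mathbf{J}_{q}(b_{0},r_{0})$ given by
lemma \ref{regular}, and let $p$ be its number of variables. Since
$\hcf(d,g)=1$, lemma \ref{quiver} gives a chart for $\mathbf{Q}(p,a_{0};d,g)$. It
is defined over a free algebra $A$ whose number of generators is
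\[
1+(p-1)g^{2}+d(a-d)=1+qab-r^{2}+d(a-d).
\]
Its $p$ endomorphisms make $V$ an $A_{p}$-module, on which we evaluate $w$. Thus
$W=V^{r_{0}}$ and $U=V^{b_{0}}$. By lemma \ref{split}, a left invertible matrix
over $A_{p}$ identifies $V^{a_{0}}$ with $\ker w_{0}$. By the same lemma,
$D\rightarrow V^{a_{0}}$ extends to an isomorphism $K|_{0}\rightarrow V^{a_{0}}$
over $A$. Let $\iota_{0}\colon K|_{0}\rightarrow W$ be the composite. Choose a left
inverse $\rho\colon W\rightarrow D$ of $\iota_{0}|_{D}$ over $A$.

We choose the other coefficients of $\iota$ so that
$w\iota\equiv0\bmod t^{q}$. For a column of degree at most $l$, this is an
inhomogeneous linear equation whose linear part is
\[
\Psi_{l}\colon W^{l}\rightarrow U\otimes tR_{q},\qquad
(y_{1},\dots,y_{l})\mapsto w\cdot\textstyle\sum_{i}y_{i}t^{i}.
\]
By lemma \ref{regular}, $\Psi_{l}$ is surjective for $l\geq m$. So by lemma
\ref{split} the equation has a solution over $A$, and the kernel is a free direct
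summand. For the first $d$ columns, take a particular solution plus a generic
element of the kernel. For the other columns do the same with the extra equation
$\rho y_{1}=0$. The enlarged system is still surjective: $t$ times the particular
solution for the first $d$ columns lies in $\ker\Psi_{m+1}$ and has
$\rho y_{1}=1$. We have introduced $rn-(q-1)ab-d(a-d)$ variables, which brings the
total to $1+rn+ab-r^{2}$.

Let $Q$ be the cokernel of $\iota$ on a module. It is locally free at $0$, and $w$
identifies $Q\otimes R_{q}$ with $U\otimes R_{q}$. A morphism
$\iota_{N}\rightarrow\iota_{N'}$ therefore induces a morphism of jets. So it is
given on $W$, and hence on $K|_{0}=V^{a_{0}}$, by an $A_{p}$-linear map
$V\rightarrow V'$. This map preserves $D$, so it equals $f$ for an $A$-linear $f$.
On $K$ the morphism is $f+t\psi$. The coefficient of $t$ gives
$f\iota_{1}=\iota_{1}'f+\iota_{0}'\psi$, and applying $\rho'$ to the last $a-d$
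columns gives $\psi=0$. Thus $\iota$ is a chart.

Now take $W_{1}$. The image of $W_{1}\otimes\OO_{L}$ in $Q$ has rank
$b_{1}=\dim W_{1}-\rk K_{1}$. Its saturation at $0$ gives a free summand of
$U\otimes R_{q}$ of rank $b_{1}$ which contains $w(W_{1})$. Lemma \ref{stab}(b) for
$w$ gives $\dim W_{1}/r\leq b_{1}/b$, which is the inequality of ranks in
\eqref{lex}. Suppose that it is an equality. Then $W_{1}=V_{1}^{r_{0}}$ for an
$A_{p}$-submodule $V_{1}$ of $V$. The fibre $K_{1}|_{0}$ lies in $V_{1}^{a_{0}}$,
and so equals it by dimension. Lemma \ref{summand} and lemma \ref{stab}(b) for the
quiver give
\[
\chi(K_{1}(m))\leq\dim(D\cap V_{1}^{a_{0}})\leq\frac{d}{g}\dim V_{1}
=\frac{d}{r}\dim W_{1}.
\]
This proves \eqref{lex}. If equality holds throughout, then $g$ divides
$\dim V_{1}$, and $(K_{1},W_{1})$ is a direct summand isomorphic to a sum of
$\dim V_{1}/g$ copies of $(K,W)$. Lemma \ref{stab}(a) completes this case.

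Now assume that $a=r$, so that $\hcf(d,r)=1$. Take $\iota_{0}=1$, let $\iota_{1}$
represent the chart for $Y_{0}$ attached to $D\subset W$, and take all other
permitted coefficients generic. There are $1+rn-r^{2}$ variables. A morphism
satisfies $\phi\iota_{1}=\iota_{1}'\phi+\psi$, so $\phi=f$ and $\psi=0$. Thus
$\iota$ is a chart.

Its cokernel $Q$ is a torsion sheaf supported on $\operatorname{Spec}k[t^{-1}]$.
Divide each column of $\iota$ by $t^{m}$ or $t^{m+1}$, according to its permitted
degree. As polynomials in $t^{-1}$, the columns then have the standard basis of $W$
as their leading coefficients. So $H^{0}(Q)$ is free of rank $n$ over the free
algebra. The map $W\rightarrow H^{0}(Q)$ and the endomorphism $t^{-1}$ have the
same morphisms as $\iota$, and hence form a chart for $\mathbf{Q}(1,1;r,n)$. The
subspace $W_{1}$ generates a subsheaf of $Q$ of length $-\deg K_{1}$, and
$\rk K_{1}=\dim W_{1}$. Lemma \ref{stab}(b) now gives \eqref{lex} and the case of
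equality.
\end{proof}

For one-dimensional sheaves we need a simpler statement about Higgs fields.

\begin{lemma}
\label{higgs}
Let $K=\OO^{d}\oplus\OO(-1)^{a-d}$, where $0<d\leq a$ and $\hcf(a,d)=1$. The
problem $(\End(K),\Hom(K,K(1)))$ has a chart $\Phi$ in $1+a^{2}$ variables. On
every module, each $\Phi$-invariant subbundle $K_{1}$ satisfies
$\chi(K_{1})\leq(d/a)\rk K_{1}$, with equality only if it comes from a submodule.
\end{lemma}
\begin{proof}
Write $K|_{0}=D\oplus T$ and $\Phi=\Phi_{0}+t\Phi_{1}+t^{2}\Phi_{2}$. Let
$\Phi_{0}$ be the standard endomorphism of $D\subset K|_{0}$, and let $\sigma$ be
its block $D\rightarrow T$. A morphism is then $f+t\psi$, with
$f\Phi_{1}-\Phi_{1}'f=\Phi_{0}'\psi-\psi\Phi_{0}$. The diagonal blocks on the right
are $-\psi\sigma$ and $\sigma\psi$. As $\sigma$ is a coordinate inclusion or
projection, $\pm\psi$ is a submatrix of one of them. Set the corresponding
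$d(a-d)$ entries of $\Phi_{1}$ to zero, and take the other permitted entries of
$\Phi_{1}$ and $\Phi_{2}$ generic. This forces $\psi=0$ and gives $1+a^{2}$
variables in all.

The matrix $\Phi_{0}$ and the inclusion of $D$ form a chart for
$\mathbf{Q}(1,1;d,a)$, and $(K_{1}|_{0}\cap D,K_{1}|_{0})$ is a subobject of it. The
inequality follows from lemmas \ref{summand} and \ref{stab}(b). In the case of
equality, $K_{1}$ is a direct summand isomorphic to a power of $K$, and lemma
\ref{stab}(a) applies.
\end{proof}

\section{The main result}
\label{result}

A \definition{family of class $v$} over $A_{s}$ is a bounded complex
$\mathcal{E}$ of quasi-coherent sheaves of right $A_{s}$-modules on $\PP$ with two
properties. Its derived tensor product with the tautological module is a perfect
complex on $\PP\times M_{h}(k)^{s}$ for every $h$, and
$E_{N}=\mathcal{E}\otimes^{L}_{A_{s}}N$ has class $(\dim N)v$. Over any open set of
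modules for which $E_{N}$ is a sheaf, these sheaves form a flat family.

\begin{lemma}
\label{open}
Let $\mathcal{E}$ be a family of class $v$ over $A_{s}$, where $s=1-\chi(v,v)$. Let
$\Omega$ be a class of modules which is closed under isomorphisms and extensions and
meets each $M_{h}(k)^{s}$ in an open set $\Omega_{h}$. Assume that $N\mapsto E_{N}$
is a fully faithful functor from $\Omega$ to semistable sheaves. Then:
\begin{enumerate}
\item[(a)] $[\Omega_{h}/Gl_{h}]\rightarrow\mathcal{M}(hv)$ is an open immersion;
\item[(b)] the points of $M(hv)$ whose polystable sheaf is $E_{N}$ for some
$N\in\Omega$ form an open set $M^{\circ}$;
\item[(c)] the semisimple $N\in\Omega_{h}$ with $[E_{N}]\in M^{\circ}$ form an open
subset of $\Mat_{h,s}$, which maps isomorphically onto an open subset of $M(hv)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N\in\Omega_{h}$. By full faithfulness, the tangent map
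$\Ext^{1}(N,N)\rightarrow\Ext^{1}(E_{N},E_{N})$ is injective. Serre duality and
semistability give $\Ext^{2}(E_{N},E_{N})=0$. So both stacks are smooth, and both
tangent spaces have dimension $\dim\End_{A_{s}}(N)+(s-1)h^{2}$. The morphism in (a)
is an isomorphism on automorphism groups, so it is representable and \'{e}tale. It
is also injective on isomorphism classes, which proves (a).

The map $\mathcal{M}(hv)\rightarrow M(hv)$ comes from a good quotient. It is closed,
and the polystable sheaf in a fibre lies in the closure of every point of that
fibre. So the complement of $M^{\circ}$ is the image of the complement of
$[\Omega_{h}/Gl_{h}]$. This proves (b), and shows that the preimage $\mathcal{U}$ of
$M^{\circ}$ lies in $[\Omega_{h}/Gl_{h}]$.

For the same reason, the set $O\subset\Mat_{h,s}$ in (c) is open and its preimage
lies in $\mathcal{U}$. Two points of $\mathcal{U}$ with the same image in $M(hv)$
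have closures which meet, so they have the same image in $\Mat_{h,s}$. Hence the
preimage of $O$ is also the preimage of an open subset of $M(hv)$. Uniqueness of
good quotients gives (c).
\end{proof}

\begin{theorem}
\label{main}
Let $v\in K_{0}(\PP)$ be primitive with $s=\dim M(v)>0$. Assume one of the following:
\begin{enumerate}
\item[(1)] $v$ has positive rank and $\Delta\geq2$;
\item[(2)] $v$ has positive rank, $0<\mu-\lfloor\mu\rfloor\leq1/2$ and
$\Delta\geq11/8$;
\item[(3)] $v$ has positive rank and $\mu$ is an integer;
\item[(4)] $v$ is the class of a one-dimensional sheaf.
\end{enumerate}
Then there is a fully faithful exact functor $N\mapsto E_{N}$ from all finite
dimensional modules over $k\langle x_{1},\dots,x_{s}\rangle$ to semistable sheaves
on $\PP$. For every $h\geq1$ it induces open immersions with dense image
\[
[M_{h}(k)^{s}/Gl_{h}]\hookrightarrow\mathcal{M}(hv),\qquad
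\Mat_{h,s}\hookrightarrow M(hv).
\]
\end{theorem}
\begin{proof}
Choose a line $L\subset\PP$ and a point $o\notin L$. Let $\tilde{P}$ be the blow-up
at $o$, with exceptional curve $C$ and projection
$\pi\colon\tilde{P}\rightarrow L$. Let $\OO(H)$ be the pullback of
$\OO_{\PP}(1)$. Then $R\pi_{*}\OO(-H)=0$ and $R\pi_{*}\OO(H)=\OO\oplus\OO(1)$. The
first summand is generated by the equation of $L$, and the second is the kernel of
restriction to $C$.

In case (4), twist $v$ so that its degree $a$ and Euler characteristic $d$ satisfy
$0<d\leq a$. They are coprime, and $s=1+a^{2}$. Take $\Phi$ from lemma \ref{higgs}.
The complex $(1,-\Phi)\colon\pi^{*}K(-H)\rightarrow\pi^{*}K$ pushes forward to a
family on $\PP$. Here $E_{N}$ is the spectral sheaf of $\Phi_{N}$ on
$\PP\setminus\{o\}$, the total space of $\OO_{L}(1)$. The spectral correspondence
\cite{BNR} is fully faithful and preserves Euler characteristics, and it matches
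saturated subsheaves with invariant subbundles. By lemma \ref{higgs}, $E_{N}$ is
semistable, and it is stable when $N$ is simple. So semisimple modules give
polystable sheaves, and lemma \ref{open} applies.

Now let $v$ have rank $r>0$. Twist it so that $\mu=\nu-1$, where $\nu=a/r$ and
$0<a\leq r$. Put $b=r-a$. Then $v=r[\OO(-1)]+[K]$, where $K$ is a bundle on $L$ of
rank $a$ and degree $-n$. We have $\hcf(a,r,n)=1$ and
\[
\Delta=\frac{n}{r}-\frac{\nu(1-\nu)}{2},\qquad s=1+2rn-r^{2}-ab.
\]
Put $m=\lfloor n/a\rfloor$. All that we shall use is that $(m,\nu)$ is admissible,
which we now check. If $\nu=1$, then $m\geq1$ because $\Delta\geq1$. If
$\nu\leq1/2$ and $\Delta\geq11/8$, then $\Delta\geq1+\nu(1+\nu)/2$, so $n\geq r+a$
and $m>1/\nu$. Hence
\[
(m+2)\nu(1-\nu)>(1+2\nu)(1-\nu)\geq1.
\]
If $\nu>1/2$ and $\Delta\geq2$, then $m\geq2$, which suffices for $\nu\geq3/5$. For
$1/2<\nu<3/5$ we have $m\geq3$ and $5\nu(1-\nu)>1$. So we may take the chart $\iota$
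of theorem \ref{line}. Call its free algebra $B$.

\smallskip
\emph{The sheaves.} Evaluate $\iota$ on a $B$-module $N$. We obtain an exact sequence
\[
0\rightarrow K\rightarrow W\otimes\OO_{L}\rightarrow Q\rightarrow0
\]
with class $\epsilon\in\Ext^{1}(Q,K)$. For $\xi\in\Ext^{1}(Q,K(1))$, the pair
$(\epsilon,\xi)$ is the class of an extension
\begin{equation}
\label{ext}
0\rightarrow\pi^{*}K\rightarrow\tilde{E}\rightarrow\pi^{*}Q(-H)\rightarrow0.
\end{equation}
Its restriction to $C$ is the extension $\epsilon$. So $\tilde{E}$ is locally free
near $C$ and trivial on $C$. Any torsion would embed in $\pi^{*}Q(-H)$ and be
supported on whole fibres of $\pi$. These meet $C$, so there is none. Thus
$\tilde{E}$ is the pullback of a torsion free sheaf $E(N,\xi)$ on $\PP$ which is
locally free at $o$. For $\xi=0$ we have
\[
E(N,0)=\ker(W\otimes\OO_{\PP}\rightarrow Q),
\]
so all these sheaves have class $(\dim N)v$. The group $k^{*}$ of automorphisms of
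$\PP$ that fix $o$ and every point of $L$ acts on them by scaling $\xi$.

\smallskip
\emph{Semistability.} A saturated subsheaf of $E(N,0)$ of rank $r_{1}$ has the form
$E_{1}=E(N,0)\cap F$, where $F\subset W\otimes\OO_{\PP}$ is saturated and hence
locally free. The restriction $F|_{L}$ embeds in $W\otimes\OO_{L}$, and we have
\[
0\rightarrow F(-1)\rightarrow E_{1}\rightarrow F|_{L}\cap K\rightarrow0.
\]
Let $W_{1}=H^{0}(F|_{L})\subset W$ and define $K_{1}$ as in theorem \ref{line}. The
bundle $F|_{L}$ is the sum of $W_{1}\otimes\OO_{L}$ and $r_{1}-\dim W_{1}$ line
bundles of negative degree. Therefore
\[
c_{1}(E_{1})+r_{1}\leq c_{1}(F)+(r_{1}-\dim W_{1})+\rk K_{1}
\leq\rk K_{1}\leq\nu\dim W_{1}\leq\nu r_{1}.
\]
So the slope of $E_{1}$ is at most $\mu$. In the case of equality, $F|_{L}$ is
trivial. Then $\det F$ is trivial, so the Pl\"{u}cker coordinates of $F$ are constant
and $F=W_{1}\otimes\OO_{\PP}$. In particular $\chi(E_{1})=\chi(K_{1})$. Theorem
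\ref{line} now shows that $E(N,0)$ is semistable, and that it is stable if $N$ is
simple. By openness, $E(N,\lambda\xi)$ is semistable for general $\lambda$. The action
of $k^{*}$ then shows that every $E(N,\xi)$ is semistable.

\smallskip
\emph{The family.} We must parametrise $\xi$ by free variables. Since
$\Ext^{1}(K,K(1))=0$, there is an exact sequence
\begin{multline}
\label{les}
\Hom(W\otimes\OO,K(1))\rightarrow\Hom(K,K(1))\xrightarrow{\ \partial\ }\\
\Ext^{1}(Q,K(1))\rightarrow\Ext^{1}(W\otimes\OO,K(1))\rightarrow0.
\end{multline}
It holds with the first arguments evaluated on $N$ and the second on $N'$. It also
holds for sheaves of right modules over any free algebra $A$ obtained by adjoining
variables to $B$. In that setting the three terms not involving $Q$ are the usual
ones tensored with $A$. Moreover, $Q$ is flat over $A$, because $\iota_{0}$ has a left
inverse and so $\iota$ is injective on arbitrary left modules.

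If $m\geq2$, the first term of \eqref{les} vanishes, and we put
$\Theta=\Hom(K,K(1))$. If $m=1$, then $\iota_{0}=1$ and the first term is
$\Hom(W,D)$. In this case let $\Theta$ consist of the maps whose component
$K\rightarrow D\otimes\OO$ vanishes at $0$. In both cases, for all $N$ and $N'$, the
first map in \eqref{les} is injective and $\Theta\otimes\Hom(N,N')$ is a complement to
its image. In particular, $\Hom(Q,K'(1))=0$, and hence $\Hom(Q,K')=0$.

Adjoin a generic element $\eta$ of $\Ext^{1}(W\otimes\OO,K(1))$ and lift it, over the
enlarged algebra, to $\xi_{0}\in\Ext^{1}(Q,K(1))$. Then adjoin a generic element
$\vartheta$ of $\Theta$ and put $\xi=\xi_{0}+\partial\vartheta$. We have added
$-\chi(Q,K(1))=rn-2ab$ variables, so the resulting algebra is $A_{s}$. Form
\eqref{ext} over $A_{s}$ and let $\mathcal{E}$ be its derived direct image on $\PP$.
For a fixed $B$-module $N$, the values of the new variables correspond bijectively to
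the classes $\xi$. So the members of the family $\mathcal{E}$ are exactly the sheaves
$E(N,\xi)$.

\smallskip
\emph{Full faithfulness.} Since $\pi_{*}\OO(-H)=0$, a map
$E_{N}\rightarrow E_{N'}$ induces a map of the extensions \eqref{ext}. This gives maps
$K\rightarrow K'$ and $Q\rightarrow Q'$ which are compatible with both $\epsilon$ and
$\xi$. Compatibility with $\epsilon$ says that they come from a morphism
$\iota_{N}\rightarrow\iota_{N'}$, and hence from a $B$-linear map $f$. Project the
equation $f\xi=\xi'f$ to the last term of \eqref{les}. We find that $f$ commutes with
the variables of $\eta$. Hence $f\xi_{0}=\xi_{0}'f$, and so
$\partial(f\vartheta-\vartheta'f)=0$. Thus $f$ is $A_{s}$-linear. The given map
differs from the one induced by $f$ by an element of $\Hom(Q,K'\oplus K'(1))=0$.

\smallskip
\emph{The moduli space.} Lemma \ref{open} now applies with $\Omega$ the class of all
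modules. It remains to show that every $[E(N,\xi)]$ lies in $M^{\circ}$. The functor
$N\mapsto E(N,0)$ is exact and takes simple $B$-modules to stable sheaves. So the
polystable sheaf associated with $E(N,0)$ is $E(N^{ss},0)$, where $N^{ss}$ is the
semisimplification. Thus $[E(N,0)]\in M^{\circ}$. The set $M^{\circ}$ is open and
$k^{*}$-invariant, and $[E(N,\lambda\xi)]$ tends to $[E(N,0)]$ as
$\lambda\rightarrow0$. Hence $[E(N,\xi)]\in M^{\circ}$. The images are dense because
$M(hv)$ is irreducible.
\end{proof}

For small discriminant we use the resolutions of Coskun, Huizenga and Woolf
\cite[sections 5 and 6]{CHW}, which for $\Delta=\delta(\mu)$ go back to Dr\'{e}zet
\cite{Drezet}. Let $v$ have positive rank and $\dim M(v)>0$. A general sheaf in $M(v)$
is stable and is the cokernel of an injection of one of the two shapes
\begin{equation}
\label{res}
F^{d}\oplus E_{1}^{m_{1}}\rightarrow E_{2}^{m_{2}},\qquad
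E_{1}^{m_{1}}\rightarrow E_{2}^{m_{2}}\oplus F^{d}.
\end{equation}
Here $d\geq0$, and $(F,E_{1},E_{2})$, respectively $(E_{1},E_{2},F)$, is a strong
exceptional collection of bundles. The maps $E_{1}^{m_{1}}\rightarrow E_{2}^{m_{2}}$
are representations of a Kronecker quiver with $l_{0}\geq3$ arrows, and their moduli
space has positive dimension. Equivalently, $m_{1}^{2}+m_{2}^{2}<l_{0}m_{1}m_{2}$. The
reduction to a quiver with loops in the next proof follows the one in \cite{P2}.

\begin{theorem}
\label{local}
Let $v$ be any primitive class of positive rank with $s=\dim M(v)>0$. There are a
family $\mathcal{E}$ and a class $\Omega$ as in lemma \ref{open} such that $\Omega$
contains the zero tuple of every size, and the zero tuple of size $1$ gives a stable
sheaf $E$. Consequently, for every $h$, the family identifies a Zariski neighbourhood
of the origin in $\Mat_{h,s}$ with a Zariski neighbourhood of $[E^{h}]$ in $M(hv)$.
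\end{theorem}
\begin{proof}
Write the relevant map in \eqref{res} as $P_{1}\rightarrow P_{0}$, and consider the
matrix problem $(\End(P_{1})\times\End(P_{0}),\Hom(P_{1},P_{0}))$. Its parameter number
is $1-\chi(v,v)=s$. As $\Ext^{*}(P_{0},P_{1})=0$, the morphisms between injective maps
are the homomorphisms between their cokernels. In particular, a general object on $k$
has only scalar endomorphisms. We construct an element $\omega$ over $A_{s}$ which has
the defining property of a chart on those modules where a certain square matrix is
invertible. By duality it is enough to do this for the first shape.

Let $g=\hcf(m_{1},m_{2})$. Since $v$ is primitive, $\hcf(d,g)=1$. Lemma \ref{quiver}
gives a chart $\kappa$ for maps $E_{1}^{m_{1}/g}\rightarrow E_{2}^{m_{2}/g}$, in
$p\geq2$ variables. If $d=0$ we take $\omega=\kappa$, so assume that $d>0$. For an
$A_{p}$-module $V$, applying $\Hom(F,-)$ to $\kappa_{V}$ gives a map
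$\Psi\colon V^{i}\rightarrow V^{j}$, defined by a matrix over $A_{p}$. An object
extending $\kappa_{V}$ is a linear map $y\colon D\rightarrow V^{j}$, where $D$ is the
multiplicity space of $F$. A morphism consists of an $A_{p}$-linear map $\phi_{V}$, a
linear map $\phi_{D}$ and a linear map $\psi\colon D\rightarrow(V')^{i}$ such that
\begin{equation}
\label{last}
\phi_{V}y=y'\phi_{D}+\Psi'\psi.
\end{equation}

By the density in lemma \ref{stab}, there is such an object which has only scalar
endomorphisms, with $\dim D=d$ and with $V$ simple of dimension $g$. By \eqref{last},
$\Psi$ is injective on this $V$ and $D$ embeds in its cokernel. So $d\leq lg$, where
$l=j-i$. Since $A_{p}$ maps onto $\End(V)$, we can complete $\Psi$ to a square matrix
$(\Psi\ \gamma)$ over $A_{p}$ which is invertible on $V$.

Now take a chart for $\mathbf{Q}(p,l;d,g)$. It has $1+(p-1)g^{2}+ldg-d^{2}=s$
variables. Let $\omega$ consist of $\kappa_{V}$ and the composite $y$ of
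$D\rightarrow V^{l}$ with $\gamma$. On modules where $(\Psi\ \gamma)$ is invertible,
\eqref{last} says that $\psi=0$ and that $(\phi_{D},\phi_{V})$ is a morphism for the
quiver. So every morphism is a homomorphism of modules. By density again, some
one-dimensional modules satisfy the invertibility condition.

As in lemma \ref{stab}, a count of dimensions shows that the conjugates of the
corresponding maps $\omega_{N}$ are dense in $\Hom(P_{1},P_{0})$. So one of them is
injective with stable cokernel $E$. Translate the variables so that it occurs at the
origin. Let $\mathcal{E}$ be the complex $\omega$. Let $\Omega$ consist of the modules
for which the invertibility condition holds and $\omega_{N}$ is injective with
semistable cokernel. These conditions are open and closed under extensions. The zero
tuple of size $h$ gives the polystable sheaf $E^{h}$, so lemma \ref{open} completes the
proof.
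\end{proof}

The whole of $\Mat_{h,s}$ also embeds when $\Delta=\delta(\mu)$. In that case
Dr\'{e}zet \cite{Drezet} identifies $M(hv)$ with a moduli space of Kronecker modules of
dimension vector $h(d,g)$, with $d$ and $g$ coprime. By lemma \ref{stab}(b), the chart
of lemma \ref{quiver} takes simple modules to stable Kronecker modules. It therefore
gives an injective morphism $\Mat_{h,s}\rightarrow M(hv)$, which is an open immersion
by Zariski's main theorem. So the classes for which we have only the local statement all
have nonintegral slope and $\delta(\mu)<\Delta<2$.

We end by recording what theorem \ref{main} says when $h=1$, where the birational
classification gives rationality.

\begin{theorem}
\label{affine}
Let $v$ be as in theorem \ref{main}. Then the fine moduli space $M(v)$ contains a dense
open subset isomorphic to the affine space $\mathbb{A}^{s}$.
\end{theorem}
\begin{proof}
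We have $\Mat_{1,s}=\mathbb{A}^{s}$.
\end{proof}

\end{document}
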